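\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Kb}{\overline{K}}

\begin{document}

\title[Compactification of $F$-rational varieties]
{On compactification of $F$-rational \\ and $F$-injective varieties}
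\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compactification of a variety is a proper variety containing it as a
dense open subset. Every Cohen--Macaulay variety has a Cohen--Macaulay
compactification. We show that the corresponding statements for
$F$-rational and for $F$-injective singularities are false in every
characteristic $p>0$. For each $d\geq4$ we construct an $F$-rational
quasi-projective variety of dimension~$d$ none of whose
compactifications, normal or not, is $F$-injective. Thus the analogue of
Koll\'ar's rationalification conjecture fails in positive characteristic.
We also determine the least dimension of an $F$-injective variety without
$F$-injective compactification: it is two in general, and three for
normal varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a variety over an algebraically closed field~$k$. A proper
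variety containing $U$ as a dense open subset is called a
\emph{compactification} of~$U$. When the singularities of $U$ belong to
some class, one asks for a compactification with singularities in the
same class. Such a compactification exists if every variety can be
brought into the class by a proper birational morphism which does not
change its good locus.

For Cohen--Macaulay singularities this is known in all characteristics.
Faltings~\cite{Fal} and Kawasaki~\cite{Kaw} constructed Cohen--Macaulay
modifications, and \v{C}esnavi\v{c}ius~\cite{Ces} obtained one which is an
isomorphism over the Cohen--Macaulay locus. For normal Cohen--Macaulay
modifications see MacBrough~\cite{Mac}. Koll\'ar's rationalification
conjecture, recorded in~\cite{Ber}, asks in the same way for a
modification with rational singularities which is an isomorphism over the
locus where the singularities are already rational.

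In characteristic $p>0$, the counterparts of rational and Du Bois
singularities are $F$-rational and $F$-injective singularities
\cite{Smi,Schw}. Like the Cohen--Macaulay property, they are conditions on
local cohomology. For instance, a variety is \emph{$F$-injective} if the
Frobenius map is injective on all local cohomology modules of its local
rings with support in the maximal ideal. Both $F$-rational and $F$-pure
varieties are $F$-injective, and an $F$-injective variety need be neither
normal nor Cohen--Macaulay. To our knowledge, the compactification problem
has been open for $F$-rational and for $F$-injective varieties. We answer
both in the negative.

\begin{thm}\label{mthm}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is
a quasi-projective variety $U$ over~$k$ of each of the following kinds
which has no $F$-injective compactification.
\begin{enumerate}
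\item An $F$-rational variety of any given dimension $d\geq4$, smooth
outside a curve.
\item A normal $F$-pure threefold with hypersurface singularities.
\item A Cohen--Macaulay $F$-pure surface.
\end{enumerate}
Moreover, the variety in \textup{(1)} has rational singularities, and none
of its compactifications has rational singularities.
\end{thm}

Here a variety is said to have rational singularities if it is normal and
Cohen--Macaulay and has a resolution $\pi$ with $R^i\pi_*\cO=0$ for $i>0$.

A normal projective closure of the variety in~(1) has no $F$-rational, and
even no $F$-injective, modification which is an isomorphism over its
$F$-rational locus. The dimensions in (2) and~(3) are the least possible,
because a curve or a normal surface has a compactification which is smooth
at all boundary points. For $F$-rational varieties, only dimension three
is left undecided.

The varieties in (1) and~(2) are families of cones over an affine curve.
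They carry a logarithmic form $\theta=\dlog\psi$ which vanishes to high
order when the parameter $t$ tends to a missing point of the curve. In
Section~\ref{sec:3} we prove that, on the normalization of an
$F$-injective compactification, the $t$-torsion of the cokernel of a
suitable Cartier operator is killed by a power of~$t$ depending only on
the dimension. As $\theta$ is fixed by the Cartier operator, it must then
be a K\"ahler differential at the vertex. Section~\ref{sec:4} turns this
into a contradiction, and Section~\ref{sec:5} constructs the forms.

The closest earlier work is that of Kawakami~\cite[Section 3.2]{Kawk}. He
proved that the Cartier operator on reflexive one-forms is surjective on
an $F$-injective variety satisfying $(R_2)$ and~$(S_3)$, by estimating the
depth of the sheaf of exact forms. See \cite{KS} for $F$-regular
singularities and \cite[Corollary 5.3]{DF} for normal isolated
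$F$-injective singularities. Nothing of this kind may be assumed about the
boundary of a compactification. We therefore follow Kawakami's argument
with annihilators of local cohomology in place of its vanishing, in the
spirit of Schenzel~\cite{Sche}.

From now on $k$ is algebraically closed of characteristic $p>0$, varieties
are integral, and $F$ is the absolute Frobenius map. We write $\Omega_R$
for $\Omega^1_{R/k}$. If $R$ is a domain with fraction field~$L$, then
$\Ob_R$ is the image of $\Omega_R$ in~$\Omega_L$. Standard facts on
$F$-singularities can be found in~\cite{TW}.

\section{Preliminaries}

This section collects some facts on differential forms, annihilators and
cones. Let $L$ be a finitely generated field over~$k$. A
\emph{divisorial ring} of~$L$ is a discrete valuation ring $O$ with
fraction field~$L$ which is essentially of finite type over~$k$. The
module $\Omega_O$ is free, and we regard it as a submodule of~$\Omega_L$.

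\begin{dfn}
Let $R$ be a subring of~$L$ and $0\neq a\in R$. A form $\theta\in\Omega_L$
is \emph{divisible by $a$ over~$R$} if $\theta\in a\Omega_O$ for every
divisorial ring $O$ of~$L$ containing~$R$.
\end{dfn}

\begin{lem}\label{lem:ext}
Let $L'$ be a finitely generated extension of~$L$. If $\theta\in\Omega_L$
is divisible by $a$ over~$R$, then so is its image in~$\Omega_{L'}$. The
converse holds if $p$ is odd and $[L':L]=2$.
\end{lem}

\begin{proof}
If $O'$ is a divisorial ring of~$L'$, then $O'\cap L$ is either $L$ or a
divisorial ring of~$L$, by Abhyankar's inequality. This gives the first
assertion.

For the converse, let $O$ be a divisorial ring of~$L$ and $O'$ a
divisorial ring of~$L'$ lying over it. Write $L'=L(\sqrt h)$, where $h$ is
a unit or a uniformizer of~$O$. In the first case a basis of $\Omega_O$ is
a basis of~$\Omega_{O'}$. In the second case $\Omega_O$ has a basis
$dh,dy_2,\dots,dy_n$ such that $d\sqrt h,dy_2,\dots,dy_n$ is a basis
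of~$\Omega_{O'}$. We have $f\,dh=2f\sqrt h\,d\sqrt h$, and an element
$f\in L$ with $f\sqrt h\in O'$ belongs to~$O$. Hence
$\Omega_L\cap\Omega_{O'}=\Omega_O$ in both cases.
\end{proof}

The Cartier operator $C$ is an additive map from the closed forms in
$\Omega_L$ onto~$\Omega_L$. Its kernel is~$dL$, and it satisfies
\[
C(f^p\omega)=fC(\omega),\qquad C(g^{p-1}dg)=dg,\qquad
C(\dlog g)=\dlog g,
\]
where $\dlog g=dg/g$. Let $Y$ be a regular scheme essentially of finite
type over~$k$, and let $\cB_Y\subseteq\cZ_Y\subseteq F_*\Omega_Y$ be the
sheaves of locally exact and of closed one-forms. They are locally free,
and by \cite[Theorem 7.2]{Katz} the sequences
\begin{equation}\label{eq:cartier}
0\to\cO_Y\to F_*\cO_Y\xrightarrow{d}\cB_Y\to0,\qquad
0\to\cB_Y\to\cZ_Y\xrightarrow{C}\Omega_Y\to0
\end{equation}
are exact.

For a module $N$ over a ring~$A$ and a prime ideal~$\fp$, we abbreviate
$H^i_{\fp A_\fp}(N_\fp)$ to $H^i_\fp(N)$. Thus our local cohomology is
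always taken after localization.

\begin{lem}\label{lem:ann}
Let $A$ be a Noetherian domain of dimension at most~$d$, and $N$ a
finitely generated torsion $A$-module. If $a\in A$ kills $H^0_\fp(N)$ for
every prime~$\fp$, then $a^dN=0$.
\end{lem}

\begin{proof}
Let $N'\neq0$ be a submodule of~$N$. For every minimal prime $\fp$ of its
support, $N'_\fp\subseteq H^0_\fp(N)$. Hence $aN'=0$ or
$\dim aN'<\dim N'$. Since $\dim N<d$, the assertion follows.
\end{proof}

Let $K$ be a finitely generated field over~$k$, let $E$ be a smooth
projective geometrically integral $K$-scheme, and let $\cH$ be an ample
line bundle on~$E$. Put $R=\bigoplus_{j\geq0}H^0(E,\cH^j)$. The
\emph{projective cone} over~$E$ is $V=\proj R[z]$. It is normal, and smooth
outside its vertex, which is a $K$-rational point. It has a resolution
$\pi\colon\widetilde V\to V$, where $\widetilde V$ is a $\PP^1$-bundle
over~$E$ and $\pi$ contracts a section to the vertex. The next lemma is an
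instance of the criterion of Fedder and Watanabe~\cite{FW}.

\begin{lem}\label{lem:cone}
Assume that $n=\dim E\geq2$ and that $H^i(E,\cO_E)=0$ for $i>0$. If $\cH$
is a sufficiently high power of an ample line bundle, then $V$ is
$F$-rational and $R^i\pi_*\cO_{\widetilde V}=0$ for $i>0$.
\end{lem}

\begin{proof}
By Serre vanishing and duality we may assume that $H^i(E,\cH^j)=0$ for
$i>0$ and $j\geq0$, and that
\[
H^i(E,\cH^{-j})=H^i(E,\cB_E\otimes\cH^{-j})=0
\quad\text{for $i<n$ and $j>0$}.
\]
The first condition gives the assertion on~$\pi$. Let $\fm$ be the
irrelevant ideal of~$R$. Since
$H^{i+1}_\fm(R)=\bigoplus_jH^i(E,\cH^j)$ for $i>0$, the ring $R$ is
Cohen--Macaulay and $H^{n+1}_\fm(R)$ lies in negative degrees. By
\eqref{eq:cartier}, $F$ is injective on this module. As $F$ multiplies
degrees by~$p$, there is no nonzero $F$-stable submodule of finite length.
The tight closure of zero in $H^{n+1}_\fm(R)$ is $F$-stable, and it has
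finite length because $R$ has an isolated singularity. So it vanishes, and
$R_\fm$ is $F$-rational.
\end{proof}

\section{A uniform annihilator for the Cartier operator}\label{sec:3}

In this section $A$ is a normal local domain essentially of finite type
over~$k$, with fraction field~$L$ and of dimension at most~$d$. We fix a
nonzero element $t$ of its maximal ideal and put
\[
c=c(d)=d(2d+5).
\]
We consider the following condition.
\begin{equation}\label{eq:H}
\text{If $\xi\in H^i_\fp(A)$ and $F^e(\xi)=0$ for some $\fp$, $i$ and $e$,
then $t^2\xi=0$.}
\end{equation}

\begin{lem}\label{lem:norm}
Let $R$ be an $F$-injective domain of finite type over~$k$, with
normalization~$R^\nu$. If $A$ is a local ring of~$R^\nu$ and
$tR^\nu\subseteq R$, then \eqref{eq:H} holds.
\end{lem}

\begin{proof}
Let $\fq=\fp\cap R$. Then $H^i_\fp(A)$ is a direct summand of
$H^i_\fq(R^\nu)$, compatibly with~$F$. The kernel and the cokernel of
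$H^i_\fq(R)\to H^i_\fq(R^\nu)$ are killed by~$t$. Suppose that
$F^e(\xi)=0$, and lift $t\xi$ to $\zeta\in H^i_\fq(R)$. Then $F^e(\zeta)$
lies in the kernel, so that $F^e(t\zeta)=t^{p^e}F^e(\zeta)=0$. Hence
$t\zeta=0$ and $t^2\xi=0$.
\end{proof}

Until the end of the proof of Proposition~\ref{prop:Q}, we
assume~\eqref{eq:H}.

\begin{lem}\label{lem:fl}
If $t\in\fp$, then $t^3$ kills every $F$-stable submodule of $H^i_\fp(A)$
of finite length.
\end{lem}

\begin{proof}
For an element $\xi$ of such a submodule,
$F^e(t\xi)=t^{p^e}F^e(\xi)$ vanishes when $e$ is large.
\end{proof}

Let $\Sigma$ be the set of primes $\fq$ of height two such that $t\in\fq$
and $A_\fq$ is not regular. It is finite because $A$ is normal. For
$\fq\in\Sigma$ choose a resolution $Y_\fq\to\spec A_\fq$, which exists
by~\cite{Lip}. Inside $\Omega_L$ we put
\[
\Omega^{[1]}=\bigcap_{\hgt\fp=1}\Omega_{A_\fp},\qquad
M=\Omega^{[1]}\cap\bigcap_{\fq\in\Sigma}H^0(Y_\fq,\Omega_{Y_\fq}).
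\]
The first module is the reflexive hull of~$\Omega_A$. So $M$ is finitely
generated, and it contains~$\Ob_A$. The quotient $\Omega^{[1]}/M$ embeds in
\[
\bigoplus_{\fq\in\Sigma}\Omega^{[1]}_\fq/H^0(Y_\fq,\Omega_{Y_\fq}),
\]
and the summand indexed by $\fq$ has finite length over~$A_\fq$. It
follows that $M_\fq=H^0(Y_\fq,\Omega_{Y_\fq})$ for $\fq\in\Sigma$, and
that the associated primes of $\Omega^{[1]}/M$ lie in~$\Sigma$. Since
$\Omega^{[1]}$ is reflexive, we get $H^1_\fp(M)=0$ for $\hgt\fp\geq3$.

Let $Z\subseteq F_*M$ be the submodule of closed forms. Thus $a\in A$ acts
on $Z$ and on its submodules as multiplication by~$a^p$. The quotient
$F_*M/Z$ is torsion-free, whence
\begin{equation}\label{eq:Z}
H^1_\fp(Z)=0\quad\text{if $\hgt\fp\geq3$}.
\end{equation}
By \eqref{eq:cartier}, the Cartier operator gives an $A$-linear map
$Z\to M$. We define $B'$ and $Q$ by the exact sequence
\begin{equation}\label{eq:Q}
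0\to B'\to Z\xrightarrow{C}M\to Q\to0.
\end{equation}
All four modules are finitely generated. The module $B'$ contains
$B=dA$. Since $A\cap L^p=A^p$, there is an exact sequence
\begin{equation}\label{eq:B}
0\to A\xrightarrow{F}F_*A\to B\to0.
\end{equation}

\begin{lem}\label{lem:B}
The module $B'/B$ is killed by~$t^{2d}$. If $t\in\fp$ and $\hgt\fp\geq3$,
then $H^2_\fp(B')$ is killed by~$t^{2d+5}$.
\end{lem}

\begin{proof}
If $\hgt\fp\leq1$, then $B_\fp=B'_\fp$ by~\eqref{eq:cartier}. Let
$\hgt\fp\geq2$. As $B'$ is torsion-free, $H^0_\fp(B'/B)$ embeds in
$H^1_\fp(B)$. By \eqref{eq:B} and the normality of~$A$, the latter is the
kernel of $F$ on $H^2_\fp(A)$, which is killed by~$t^2$. Now
Lemma~\ref{lem:ann} gives the first assertion.

Let $t\in\fp$ and $\hgt\fp\geq3$. For every prime $\fq\subsetneq\fp$,
normality gives
\[
\operatorname{depth}A_\fq+\dim A_\fp/\fq A_\fp\geq3.
\]
So $H^2_\fp(A)$ has finite length by Grothendieck's finiteness theorem
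\cite[9.5.2]{BS}, and it is killed by~$t^3$ by Lemma~\ref{lem:fl}. The
exact sequence
\[
H^2_\fp(F_*A)\to H^2_\fp(B)\to H^3_\fp(A)\xrightarrow{F}H^3_\fp(F_*A)
\]
then shows that $t^5$ kills $H^2_\fp(B)$. Together with the first
assertion, this proves the second.
\end{proof}

\begin{prop}\label{prop:Q}
Every element of $Q$ which is killed by a power of~$t$ is killed by~$t^c$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:ann} to the submodule of these elements. It is
enough to show that $t^{2d+5}$ kills $H^0_\fp(Q)$ whenever $t\in\fp$.

If $\hgt\fp\leq2$ and $\fp\notin\Sigma$, then $A_\fp$ is regular and
$Q_\fp=0$.

Let $\fp\in\Sigma$ and $Y=Y_\fp$. By \eqref{eq:cartier}, $Q_\fp$ embeds in
$H^1(Y,\cB_Y)$. This is a quotient of $F_*H^1(Y,\cO_Y)$, because
$H^2(Y,\cO_Y)=0$. The first cohomology of $\cO_Y$ with support in the
closed fiber vanishes \cite[Section 2]{Lip}. Hence restriction to the
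punctured spectrum identifies $H^1(Y,\cO_Y)$ with an $F$-stable submodule
of $H^2_\fp(A)$ of finite length. By Lemma~\ref{lem:fl}, $t^3Q_\fp=0$.

Finally let $\hgt\fp\geq3$. Since $M$ is torsion-free, \eqref{eq:Z} and
\eqref{eq:Q} give injections
\[
H^0_\fp(Q)\hookrightarrow H^1_\fp(C(Z))\hookrightarrow H^2_\fp(B'),
\]
and Lemma~\ref{lem:B} applies.
\end{proof}

We now use the fact that $c$ does not depend on~$A$.

\begin{thm}\label{thm:local}
Assume either that \eqref{eq:H} holds, or that $\spec A$ has a resolution
$Y$ with $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$. Let $\psi\in L^\times$, and suppose
that $\theta=\dlog\psi$ is divisible by $t^m$ over~$A$ for some $m>2c$.
Then $\theta\in\Ob_A[1/t]$.
\end{thm}

\begin{proof}
In the first case we keep the notation above. In the second case we put
$M=H^0(Y,\Omega_Y)$ and define $Z$, $B'$ and $Q$ by~\eqref{eq:Q}. Then
$Q=0$ and $B'=dA$ by~\eqref{eq:cartier}. Put $N=\Ob_A[1/t]$. In both cases
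$B'[1/t]\subseteq N\subseteq M[1/t]$, and the conclusion of
Proposition~\ref{prop:Q} holds. Moreover $M$ is an intersection of modules
$\Omega_O$, where $O$ is a divisorial ring containing~$A$. Hence
$\theta\in t^mM$.

We claim that, for $n>2c$,
\begin{equation}\label{eq:step}
\theta\in t^nM+N\quad\text{implies}\quad\theta\in t^{p(n-c)}M+N.
\end{equation}
Write $\theta=t^n\omega+\sum_if_i\,dg_i$ with $\omega\in M$,
$f_i\in A[1/t]$ and $g_i\in A$. The form
$\kappa=\sum_if_i^pg_i^{p-1}dg_i$ is closed and belongs to~$N$. Since
$C(\theta)=\theta$, we have
\[
\theta-\kappa\in Z[1/t]\quad\text{and}\quad C(\theta-\kappa)=t^n\omega.
\]
So the class of $\omega$ in $Q$ is killed by a power of~$t$, and therefore
$t^c\omega=C(\omega')$ for some $\omega'\in Z$. The closed form
$\theta-\kappa-t^{p(n-c)}\omega'$ is killed by~$C$. It thus lies in
$B'[1/t]\subseteq N$, which proves~\eqref{eq:step}.

Since $p(n-c)>n$ for $n>2c$, we obtain $\theta\in t^nM+N$ for all~$n$.
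Krull's intersection theorem for the finitely generated $A$-module
$(M+N)/N$ gives $\theta\in N$.
\end{proof}

\section{Compactifications of a family of cones}\label{sec:4}

In this section and the next, $\Sb$ denotes a smooth projective curve
over~$k$ with function field~$K$, and $o$ is a closed point of~$\Sb$. We
write $\cO_o$ for its local ring and $t$ for a uniformizer of~$\cO_o$.

\begin{lem}\label{lem:map}
Let $S\subseteq\Sb$ be a nonempty open subset, and let $U\to S$ be a proper
surjective morphism from a variety. For every normal compactification $X$
of~$U$, it extends to a morphism $f\colon X\to\Sb$ with $f^{-1}(S)=U$.
\end{lem}

\begin{proof}
Let $\Gamma\subseteq X\times\Sb$ be the closure of the graph. Since $U$ is
proper over~$S$, the part of $\Gamma$ lying over $S$ is~$U$. So the fiber of
$\Gamma\to X$ over a closed point outside $U$ is contained in the finite
set $\Sb\setminus S$. Hence $\Gamma\to X$ is finite and birational, and so
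it is an isomorphism.
\end{proof}

\begin{dfn}
Let $E$ be a smooth projective geometrically integral $K$-scheme. A
\emph{logarithmic form of order $m$} on~$E$ is a form
$\theta=\dlog\psi\in\Omega_{K(E)}$ which is divisible by $t^m$
over~$\cO_o$ and whose image in $\Omega^1_{K(E)/K}$ is not zero.
\end{dfn}

This notion does not depend on the choice of~$t$.

\begin{thm}\label{thm:obs}
Let $d\geq3$. Suppose that $E$ has dimension $d-2$ and carries a
logarithmic form of order $m>2c(d)$. Let $U$ be a normal variety, proper
over an open subset $S$ of $\Sb\setminus\{o\}$, whose generic fiber is a
projective cone $V$ over~$E$. Then no compactification of $U$ is
$F$-injective, and none has rational singularities.
\end{thm}

\begin{proof}
Suppose that $X$ is a compactification with one of these properties. Its
dimension is~$d$. Let $X^\nu$ be its normalization and
$f\colon X^\nu\to\Sb$ the morphism of Lemma~\ref{lem:map}. Let $v$ be the
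vertex of~$V$. The closure of $v$ in $X^\nu$ maps onto~$\Sb$, so it
contains a point $x$ with $f(x)=o$. Put $A=\cO_{X^\nu,x}$. We choose the
uniformizer $t\in K$ so that it vanishes at every point of $\Sb\setminus S$.

We check that Theorem~\ref{thm:local} applies to~$A$. This is clear if $X$
has rational singularities. Let $X$ be $F$-injective. The polar locus
of~$t$ on $X^\nu$ is a union of complete fibers contained in~$U$, so it is
closed in~$X$. Choose an affine neighborhood $\spec R\subseteq X$ of the
image of~$x$ which avoids it. Then $t\in R^\nu$, and $t$ vanishes at all
points of $\spec R^\nu$ outside~$U$. In particular it vanishes on the zero
set of the conductor. An $F$-injective ring of finite type is weakly normal
\cite[Theorem 4.7]{Schw}, hence seminormal, and so its conductor is a
radical ideal of~$R^\nu$ \cite[Lemma 1.3]{Tra}. Therefore
$tR^\nu\subseteq R$, and \eqref{eq:H} holds by Lemma~\ref{lem:norm}.

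Let $\theta$ be the given form. By Lemma~\ref{lem:ext}, its pull-back to
$K(V)$ is divisible by $t^m$ over $A\supseteq\cO_o$. As $\cO_{V,v}$ is a
localization of $A[1/t]$, Theorem~\ref{thm:local} allows us to write
\[
\theta=\sum_if_i\,dg_i\quad\text{with $f_i,g_i\in\cO_{V,v}$}.
\]
Both sides are regular at the generic point of the section
$E\subseteq\widetilde V$ which is contracted to~$v$. Restrict the equality
to this section. The left side restricts to~$\theta$, and each $g_i$
restricts to an element of~$K$. Hence $\theta$ vanishes in
$\Omega^1_{K(E)/K}$, a contradiction.
\end{proof}

\section{Logarithmic forms of large order}\label{sec:5}

Our forms come from free actions of $\mu_p$ which specialize to free
actions of~$\alpha_p$. We describe these actions by derivations.

\begin{lem}\label{lem:der}
Let $T$ be an integral scheme, proper and flat over~$\cO_o$, and let
$0\neq\lambda\in\cO_o$. Let $D$ be an $\cO_o$-linear derivation of~$\cO_T$
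such that $D^p=\lambda^{p-1}D$. Assume that $D(\cO_{T,x})$ contains a unit
for every closed point~$x$. Let $L$ be the kernel of $D$ on the function
field of~$T$.
\begin{enumerate}
\item Every local ring of $T$ contains a unit $g$ with $Dg=\lambda g$.
\item The form $\vartheta=\dlog(g^p)\in\Omega_L$ does not depend on the
nonzero rational function $g$ with $Dg=\lambda g$, and it is divisible by
$\lambda^p$ over~$\cO_o$.
\item If $T_K$ is geometrically integral, then the image of $\vartheta$ in
$\Omega^1_{L/K}$ is not zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1): It suffices to consider a closed point~$x$. Its residue field is~$k$,
so there is an element $y$ of the maximal ideal of $\cO_{T,x}$ such that
$Dy$ is a unit. Put $z=y^{p-1}$ and
\[
g=\sum_{i=1}^{p-1}\lambda^{p-1-i}D^iz .
\]
The relation $D^p=\lambda^{p-1}D$ gives $Dg=\lambda g$. Modulo $y$ we have
$D^iz\equiv0$ for $i<p-1$ and $D^{p-1}z\equiv(p-1)!\,(Dy)^{p-1}$. Hence $g$
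is a unit.

(2): Two choices of $g$ differ by a factor in~$L$, which changes $g^p$ by
a factor in~$L^p$. So $\vartheta$ is well defined. Let $T'$ be the
quotient of $T$ by~$D$, that is, the space $T$ with structure sheaf
$\ker D$. It is proper over~$\cO_o$, and its function field is~$L$. With
the notation of~(1), put $a=D^{p-1}z-\lambda^{p-1}z$. Then $Da=0$, and
$g=a+\lambda b$ for some $b\in\cO_{T,x}$. The elements $a$, $\lambda$ and
$b^p$ belong to $\cO_{T',x}$, so that
\[
\vartheta=\frac{d(a^p+\lambda^pb^p)}{g^p}
=\lambda^p\,\frac{d(b^p)}{g^p}\in\lambda^p\,\Ob_{\cO_{T',x}} .
\]
By properness, every divisorial ring of $L$ containing $\cO_o$ contains
$\cO_{T',x}$ for some closed point~$x$.

(3): Otherwise $g^p$ is a $p$-th power in the field $L\otimes_K\Kb$. Then
$g$ itself belongs to this subfield of $\Kb(T_{\Kb})$, which contradicts
$Dg\neq0$.
\end{proof}

\begin{prop}\label{prop:ell}
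For every $m>0$ there are a pointed curve $(\Sb,o)$ and an ordinary
elliptic curve $E_1$ over~$K$ which carries a logarithmic form of
order~$m$.
\end{prop}

\begin{proof}
Choose an elliptic curve $T$ over some $\cO_o$ with supersingular closed
fiber and non-constant $j$-invariant. Its generic fiber is ordinary. Let
$D$ generate the module of invariant derivations. Then $D^p=hD$, where the
Hasse invariant $h$ is a nonzero element of the maximal ideal of~$\cO_o$.
After replacing $(\Sb,o)$ by a finite cover, we may assume that
$h=\lambda^{p-1}$ with $\lambda\in t^m\cO_o$. The quotient $E_1$ of $T_K$
by~$D$ is the Frobenius twist of~$T_K$, an ordinary elliptic curve. The
form $\vartheta$ of Lemma~\ref{lem:der} has the required properties.
\end{proof}

A cone over $E_1$ is not $F$-rational. We need a base without higher
cohomology.

\begin{thm}\label{thm:surf}
For every $m>0$ there are a pointed curve $(\Sb,o)$ and a smooth
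projective geometrically integral surface $E$ over~$K$ such that
$H^1(E,\cO_E)=H^2(E,\cO_E)=0$ and $E$ carries a logarithmic form of
order~$m$.
\end{thm}

For odd $p$ we use an isotrivial elliptic surface with multiple fibers.
For $p=2$ we use the construction of Enriques surfaces by Bombieri and
Mumford \cite[Section 3]{BM}.

\begin{proof}[Proof for odd $p$]
Take $T$, $D$, $\lambda$, $E_1$ and $\vartheta$ as in
Proposition~\ref{prop:ell}, with $\vartheta$ of order~$3m$. The derivation
$\partial=D/\lambda$ satisfies $\partial^p=\partial$. So $\cO_{T_K}$ is the
direct sum of its eigensheaves $\cL_j$, $j\in\mathbb{F}_p$. By
Lemma~\ref{lem:der}(1), $\cL_j$ is the line bundle on $E_1$ generated
locally by~$g^j$. It has degree zero. If $j\neq0$, it has no nonzero
section, because $H^0(T_K,\cO)=K$. Hence
\begin{equation}\label{eq:Lj}
H^i(E_1,\cL_j)=0\quad\text{for all $i$ and all $j\neq0$}.
\end{equation}
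Locally $\vartheta=\dlog\gamma$, where $\gamma=g^p$ is a unit. Its image in
$\Omega^1_{E_1/K}$ is a nonzero regular form on an elliptic curve, so it
vanishes nowhere.

Let $v$ be a coordinate on $\PP^1_k$. Choose $b\in k\setminus\{0,1,-1\}$ and
put
\[
\varphi=\frac{(v-1)(v-b)}{(v+1)(v+b)},\qquad
\psi=\frac{v^2-1}{v^2-b^2},\qquad\theta=\dlog\psi .
\]
Let $\Delta\to\PP^1_k$ be the finite cover given by $w^p=\varphi$ where
$\varphi\neq\infty$, and by $(w^{-1})^p=\varphi^{-1}$ where $\varphi\neq0$.
It is an integral curve, possibly singular. Let $\cM_j$ be the eigensheaves
of the derivation $w\partial_w$ on~$\cO_\Delta$; in particular
$\cM_0=\cO_{\PP^1}$. Let $E_2$ be the quotient of $T_K\times_k\Delta$ by
$\delta=\partial+w\partial_w$. It is geometrically integral and finite over
$E_1\times_k\PP^1_k$, with structure sheaf
$\bigoplus_j\cL_{-j}\boxtimes\cM_j$. By \eqref{eq:Lj} and the K\"unneth
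formula, pull-back gives isomorphisms
\begin{equation}\label{eq:E2}
H^i(E_1,\cO_{E_1})\cong H^i(E_2,\cO_{E_2})\quad\text{for all $i$}.
\end{equation}

Where $\varphi\neq\infty$, the surface $E_2$ has the local equation
$\gamma W^p=\varphi$, with $W=w/g$. The differential
$W^pd\gamma-d\varphi$ relative to $K$ does not vanish where $W\neq0$,
because $d\gamma$ vanishes nowhere. It does not vanish where $W=0$ either,
because the zeros of $\varphi$ are simple. The other chart is treated in
the same way, so $E_2$ is smooth over~$K$. The local equation shows that
$dv$, and hence~$\theta$, is nonzero in $\Omega^1_{K(E_2)/K}$. It also gives
\begin{equation}\label{eq:rel}
\dlog\varphi=\vartheta\quad\text{in $\Omega_{K(E_2)}$}.
\end{equation}

Next we show that $\theta\in\Omega_{K(E_2)}$ is divisible by $t^m$
over~$\cO_o$. On $\PP^1_k$, both $\theta$ and $\dlog\varphi$ have simple
poles at $\pm1$, $\pm b$ and no other poles. Thus $\dlog\varphi$ has two
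zeros, counted with multiplicity. Write $\theta=r\dlog\varphi$ with
$r\in k(v)$. Every pole of $r$ has order at most two, and $\theta$ is
regular there. Let $O\supseteq\cO_o$ be a divisorial ring of $K(E_2)$, with
valuation $\nu$ and uniformizer~$\varpi$. By \eqref{eq:rel} and
Lemma~\ref{lem:ext},
\[
\theta\in rt^{3m}\Omega_O .
\]
This suffices if $\nu(r)\geq-2m\nu(t)$. Otherwise $O$ dominates the local
ring of $\PP^1_k$ at a pole of~$r$. A uniformizer $s$ at that point
satisfies $\nu(s)>m\nu(t)$, since $\nu(r)\geq-2\nu(s)$. Then
\[
\theta\in O\,ds\subseteq\varpi^{\nu(s)-1}\Omega_O\subseteq t^m\Omega_O .
\]

It remains to remove $H^1(E_2,\cO_{E_2})$. Since
$\varphi(-v)=\varphi(v)^{-1}$, the rule $(v,w)\mapsto(-v,w^{-1})$ defines
an involution of~$\Delta$. Its product with the involution $-1$ of $T_K$
carries $\delta$ to~$-\delta$, and so induces an involution $\iota$
of~$E_2$. By \eqref{eq:E2}, $\iota$ acts as $-1$ on $H^1(E_2,\cO_{E_2})$,
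and $H^2(E_2,\cO_{E_2})=0$. The fixed scheme of $\iota$ is smooth over~$K$
because $p$ is odd. It lies over $E_1[2]\times\{0,\infty\}$, so it is
finite. Blow it up, and let $E$ be the quotient of the resulting surface
by~$\iota$. The fixed locus has become a smooth divisor, so $E$ is smooth.
We have
\[
H^i(E,\cO_E)=H^i(E_2,\cO_{E_2})^\iota=0\quad\text{for $i>0$}.
\]
Finally $\psi$ is invariant under~$\iota$. By Lemma~\ref{lem:ext}, $\theta$
is a logarithmic form of order $m$ on~$E$.
\end{proof}

\begin{proof}[Proof for $p=2$]
Take any $(\Sb,o)$ and put $\lambda=t^m$. On the polynomial ring
$P=\cO_o[x_1,x_2,x_3,y_1,y_2,y_3]$ define a derivation $D$ by
\[
Dx_i=0,\qquad Dy_i=u_i,\qquad\text{where $u_i=x_i+\lambda y_i$}.
\]
Then $Du_i=\lambda u_i$ and $D^2=\lambda D$. Over $K$ the forms $x_i$ and
$u_i$ are coordinates. The space $\Lambda$ of quadratic forms killed by $D$
is spanned by the $x_ix_j$ and the~$u_iu_j$. It embeds the quotient of
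$\PP^5_K$ by $D$ in~$\PP^{11}_K$. This quotient is smooth outside the images
of the two planes $x=0$ and $u=0$. For example, where $x_1u_1\neq0$ it has
the coordinates $x_2/x_1$, $x_3/x_1$, $(u_1/x_1)^2$, $u_2/u_1$, $u_3/u_1$.
By Bertini's theorem, three general forms $q_1,q_2,q_3\in\Lambda$ cut out a
smooth surface $E$ on it which avoids these two images.

We have $y_i^2=(x_i^2+u_i^2)/\lambda^2\in\Lambda$, and the triples with
$q_i\in y_i^2+t(\Lambda\cap P)$ are Zariski dense in~$\Lambda^3$. We choose
our triple among them, and put $T=\proj P/(q_1,q_2,q_3)$. The closed fiber
of $T$ is defined by $y_1^2,y_2^2,y_3^2$, so $T$ is a flat complete
intersection over~$\cO_o$. At each closed point some $x_i$ is nonzero, and
$D(y_i/x_i)=1+\lambda y_i/x_i$ is a unit there. The quotient of $T_K$ by $D$
is~$E$.

We claim that $T_K$ is geometrically integral. As it is a complete
intersection, $H^0(T_{\Kb},\cO)=\Kb$. In particular $E$ is geometrically
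integral. Locally $\cO_{T_K}=\cO_E[g]/(g^2-\gamma)$, where $g=u_i/x_j$ is a
unit. If $T_{\Kb}$ were not integral, each local unit $\gamma$ would be a
square in the function field of $E_{\Kb}$, hence the square of a local
unit~$h$. The functions $g/h$ would glue, since square roots on $E_{\Kb}$
are unique. This would give a global function on $T_{\Kb}$ not killed
by~$D$, which is impossible. So the claim holds, and $T$ is integral by
flatness. Lemma~\ref{lem:der} now gives a logarithmic form of order $m$
on~$E$.

Finally, $H^i(E,\cO_E)$ is the kernel of $D$ on $H^i(T_K,\cO)$. The latter
group vanishes for $i=1$. For $i=2$, the Koszul complex of $q_1,q_2,q_3$
identifies it with $H^5(\PP^5_K,\cO(-6))$, compatibly with~$D$. This space
is spanned by $(x_1x_2x_3u_1u_2u_3)^{-1}$, on which $D$ acts as
multiplication by $\lambda\neq0$. Hence $H^2(E,\cO_E)=0$.
\end{proof}

\section{The proof of Theorem~\ref{mthm}}

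We first treat (1) and~(2). Fix $m>2c(d)$, where $d=3$ in case~(2).

In case~(1), let $E$ be the surface of Theorem~\ref{thm:surf}. The
structure sheaf of $E\times\PP^{d-4}$ has no higher cohomology, and this
product carries a logarithmic form of order $m$ by Lemma~\ref{lem:ext}. Let
$V$ be a projective cone over it as in Lemma~\ref{lem:cone}. In case~(2),
embed the curve $E_1$ of Proposition~\ref{prop:ell} as a plane cubic, and
let $V\subseteq\PP^3_K$ be the cone over it. Since $E_1$ is ordinary, $V$ is
$F$-pure by Fedder's criterion~\cite{Fed}.

In either case $V$ lies in some $\PP^N_K$, with $N=3$ in case~(2). Let $U$
be its closure in $\PP^N\times S$, where $S=\Sb\setminus\{o\}$. A closed
subset of $U$ which does not meet $V$ has finite image in~$S$. The normal,
the $F$-pure and the $F$-rational loci are open; see \cite{Vel} for the
last one. So, after shrinking~$S$, the variety $U$ is normal and smooth
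outside the closure of the vertex. It is $F$-rational in case~(1), and it
is an $F$-pure hypersurface of $\PP^3\times S$ in case~(2). In case~(1) we
may also extend the resolution of Lemma~\ref{lem:cone} over~$S$, with
vanishing higher direct images, so that $U$ has rational singularities.
Theorem~\ref{thm:obs} now proves (1), (2) and the last assertion.

For (3) we use wild ramification directly. Let $S=\spec k[s]$, and let
$S'\to S$ be the \'etale cover $y^p-y=s^{p+1}$. Denote the function fields
by $K\subseteq K'$. The smooth completion $\Sb'$ of $S'$ has a single point
at infinity. Let $O'$ be its local ring and $\nu$ its valuation. Then
$\nu(K^\times)=p\mathbb{Z}$, and $\beta=y/s$ has value~$-1$. Therefore
\begin{equation}\label{eq:beta}
\beta\notin K+O',\qquad\text{while}\qquad
\beta^{p^e}\equiv y/s^{p^e}\pmod K\quad\text{for all $e$}.
\end{equation}
Let $U$ be obtained from $\PP^1\times S'$ by pinching $\{0\}\times S'$
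to~$S$. In other words, $U$ is the finite cover of $\PP^1\times S$ whose
functions are those functions on $\PP^1\times S'$ whose restriction to
$\{0\}\times S'$ comes from~$S$. \'Etale locally, $U$ is the product of a
line and the union of the coordinate axes of~$\mathbb{A}^p$. So it is
Cohen--Macaulay and $F$-pure.

Suppose that $X$ is an $F$-injective compactification of~$U$. By
Lemma~\ref{lem:map}, its normalization $X^\nu$ maps to~$\Sb'$. The closure
of $\{0\}\times S'$ in $X^\nu$ is then isomorphic to~$\Sb'$. Let $(R,\fm)$ be
the local ring of $X$ at the image of the point at infinity of this curve,
and let $\fp\subseteq R$ be the prime defining the image of the curve. Put
$N=R^\nu/R$. This module has dimension one, $N_\fp=K'/K$, and the image of
$N$ in $N_\fp$ is $(K+O')/K$. As $H^1_\fm(R^\nu)=0$, the module
$H^1_\fm(N)$ embeds in $H^2_\fm(R)$ compatibly with~$F$. Hence $F$ is
injective on
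\[
H^1_\fm(N)=\operatorname{Coker}\Bigl(N\to\bigoplus_{\hgt\fq=1}N_\fq\Bigr).
\]

Let $\alpha$ be the class of the element whose component at $\fp$ is
$\beta$ and whose other components are zero. By \eqref{eq:beta},
$\alpha\neq0$. Choose $a\in R\setminus\fp$ which kills $N_\fq$ for the
finitely many other primes $\fq$ of height one in the support of~$N$. Its
image $\bar a\in O'$ is not zero, so $y/s^{p^e}\in\bar aO'$ for large~$e$.
By \eqref{eq:beta} again, $F^e(\alpha)$ is then represented by the image of
an element of~$aN$. Thus $F^e(\alpha)=0$. This contradiction proves~(3).
\qed

\end{document}
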